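\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\co}{\mathfrak o}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bJ}{\mathbf J}
\newcommand{\hW}{\widehat W}
\allowdisplaybreaks

\begin{document}
\title[Almost optimally many boundary interfaces]{Almost optimally many boundary interfaces for an inhomogeneous Allen--Cahn equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

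\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain and let $V>0$ be smooth. We study the problem
$$
\e^2\Delta u+V(x)(1-u^2)u=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
$$
when $\partial\Omega$ has positive generalized mean curvature. For all small $\e$ outside a set that is thinner than any power of $\e$, and for every $N\le\e^{-1+\delta}$, we construct a solution with exactly $N$ transition layers along $\partial\Omega$. For analytic data the range is $N\le \e^{-1}|\ln\e|^{-2-\delta}$, whereas no solution has more than $C\e^{-1}$ such layers. The Morse indices obey a Weyl law whose constant is given by the zeros of a sum of two Laguerre polynomials. For almost every $V$ in an explicit family, boundary clusters exist for every small $\e$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Neumann problem for the inhomogeneous Allen--Cahn equation
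\begin{equation}\label{AC}
\e^2\Delta u+V(x)(1-u^2)u=0\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\quad\text{on }\Gamma:=\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain with outer normal $\nu$, the coefficient $V\in C^\infty(\bar\Omega)$ is positive, and $\e>0$ is small. The solutions of interest pass between the phases $\pm1$ across thin layers, or interfaces, around the components of $\{u=0\}$.

In one dimension, clusters of layers were constructed by K. Nakashima and K. Tanaka \cite{NT}. Solutions with of order $1/\e$ oscillations can also be described there, through adiabatic profiles; see P. Felmer and S. Mart\'inez \cite{FM}, and \cite{FMT} for the Schr\"odinger equation.

In higher dimensions, \emph{interior interfaces} lie near critical hypersurfaces of $\int V^{1/2}$. Single layers were obtained by F. Pacard and M. Ritor\'e \cite{PR} and by Z. Du and C. Gui \cite{DG}. Clusters of a fixed number of layers, governed by a Toda system, were found for a sequence of $\e$ by M. del Pino, M. Kowalczyk, J. Wei and J. Yang \cite{DKWY} and by J. Yang and X. Yang \cite{YY}.

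\emph{Boundary interfaces} are of a different nature, since $\Gamma$ is not critical. For $V\equiv1$, A. Malchiodi, W.-M. Ni and J. Wei \cite{MNW} found radial solutions in a ball with any fixed number of layers at the boundary. A. Malchiodi and J. Wei \cite{MW} obtained one layer in any strictly mean convex domain, for a sequence of $\e$. Our starting point is the work of L. Duan, S. Wei and J. Yang \cite{DWY}, which treats \eqref{AC} with $n=2$ and a fixed number of layers, again for a sequence of $\e$. Recently M. Li, D. Parise and L. Sarnataro \cite{LPS} proved that the solutions of \cite{MNW,MW} have unbounded Morse index, and pointed out that the index had not been computed. To our knowledge, even two boundary layers were not known in a general mean convex domain of dimension $n\ge3$.

We ask how many interfaces the boundary can hold for a given $\e$. For interior spikes the corresponding question was answered up to a logarithm by F.-H. Lin, W.-M. Ni and J. Wei \cite{LNW}, and sharply by W. Ao, J. Wei and J. Zeng \cite{AWZ}. For layers there is a simple upper bound. Every solution of \eqref{AC} satisfies $|u|\le1$ and $|\nabla u|\le C/\e$, so it passes between $-1/2$ and $1/2$ at most $C/\e$ times along a segment. We show that this bound is almost attained, in every dimension and without symmetry.

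Write the points of a fixed collar of $\Gamma$ as $x=y-t\nu(y)$, with $y\in\Gamma$ and $0\le t<t_0$. Let $H$ be the sum of the principal curvatures of $\Gamma$, positive for a ball. As in \cite{DWY}, we assume that the generalized mean curvature is positive:
\begin{equation}\label{H}
\cH:=H+\frac{\partial_\nu V}{2V}>0\quad\text{on }\Gamma .
\end{equation}
Fix $\delta\in(0,1)$. We speak of the \emph{analytic case} if $\Gamma$ is real analytic and $V$ is real analytic near $\Gamma$, and we put
$$
N_\delta(\e)=\e^{-1+\delta}\ \text{ in the smooth case},\qquad
N_\delta(\e)=\frac1{\e|\ln\e|^{2+\delta}}\ \text{ in the analytic case}.
$$

\begin{theorem}\label{T1}
Let $n\ge2$ and assume \eqref{H}. There are $\bar\e>0$ and a set $\mathcal R$, with $|\mathcal R\cap(0,\e)|=O(\e^l)$ for every $l$, such that the following holds. For every $\e\in(0,\bar\e)\setminus\mathcal R$ and every integer $1\le N\le N_\delta(\e)$, problem \eqref{AC} has a solution $u_{\e,N}$ with these properties.
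\begin{enumerate}
\item[(i)] Its zero set consists of $N$ smooth graphs $t=f_i(y)$ over $\Gamma$, with $0<f_1<\dots<f_N=o(1)$. Setting $f_0=-f_1$, we have for $1\le i\le N$
\begin{equation}\label{gaps}
f_i(y)-f_{i-1}(y)=\frac{\e}{\sqrt{2V(y)}}\Big[\ln\frac{12\sqrt{2V(y)}}{(N+1-i)\,\e\,\cH(y)}+o(1)\Big].
\end{equation}
\item[(ii)] Outside the collar $u_{\e,N}=1+o(1)$, and inside it
$$
u_{\e,N}=\prod_{i=1}^N\tanh\Big(\sqrt{V(y)/2}\;\frac{t-f_i(y)}{\e}\Big)+o(1).
$$
\item[(iii)] The solution is nondegenerate, and its Morse index equals
$$
(1+o(1))\,\frac{|B^{n-1}|}{(2\pi)^{n-1}}\sum_{l=1}^N\Big(\frac{\mu_l}{\e}\Big)^{\frac{n-1}2}\int_\Gamma\big(\sqrt{2V}\,\cH\big)^{\frac{n-1}2}.
$$
Here $B^{n-1}$ is the unit ball of $\R^{n-1}$, and $\mu_1,\dots,\mu_N$ are the zeros of the sum $L_N+L_{N-1}$ of Laguerre polynomials.
\end{enumerate}
The terms $o(1)$ tend to zero with $\e$, uniformly in $N$, $i$ and the point.
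\end{theorem}

The set $\mathcal R$ is due to resonance. Our second result says that, for a typical coefficient, clusters of very different sizes never resonate at the same $\e$. Let $\mathsf t\in C^\infty(\bar\Omega)$ equal $t$ near $\Gamma$, and put $V_r=e^{-r\mathsf t^2}V$. This changes neither $V|_\Gamma$ nor $\cH$.

\begin{theorem}\label{T2}
Let $n\ge2$ and assume \eqref{H}. There is an integer $C_0$ such that the following holds for almost every $r\in[0,1]$. For \emph{every} sufficiently small $\e$ there is $N_*\ge1$ such that \eqref{AC}, with coefficient $V_r$, has a solution satisfying {\rm(i)--(iii)} for each $N\le N_\delta(\e)$ outside $[N_*,C_0N_*)$. In particular, for every small $\e$ there is a boundary cluster with $1$ or $C_0$ layers.
\end{theorem}

\begin{remark}
(a) For $n=2$ and fixed $N$, \eqref{gaps} is the law of \cite[Theorem 1.1]{DWY}, except that the logarithm there contains $V$ in place of $V^{1/2}$. The power $1/2$ is forced by the invariance $(\e,V)\mapsto(c\e,c^2V)$.

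(b) The usual ansatz, a sum of heteroclinics in Fermi coordinates, is poorly suited to large $N$. The cluster has thickness about $\e N\ln\frac1{\e N}$, and a small relative change of the gaps moves the inner layers by many times their width. We use instead the phase of the oscillation as a coordinate, and take as unknowns its amplitude and the position of its level sets. This is in the spirit of modulation theory \cite{Wh} and of \cite{FM,FMT}. Our variables remain valid up to the heteroclinic orbit, so a plain iteration gives approximations of every order, uniformly in $N$.

(c) The plan of combining very accurate approximations with spectral gaps obtained by varying $\e$ is due to A. Malchiodi and M. Montenegro \cite{MM}, and was used in \cite{MW,DKWY}. What is needed here is a monotonicity in $\e$ that is uniform in $N$. We obtain it from the two identities in Lemma \ref{vw}.

(d) We do not reach $N=c/\e$, and we do not remove $\mathcal R$ when both $V$ and $N$ are prescribed.
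\end{remark}

The proofs are arranged as follows.
\begin{itemize}
\item[1.] Section \ref{S2} rewrites \eqref{AC} in terms of amplitude and phase.
\item[2.] Section \ref{S3} constructs the approximate solutions.
\item[3.] Section \ref{S4} turns them into solutions under a non-resonance condition.
\item[4.] Section \ref{S5} reduces the second variation to a form on $\Gamma$. Section \ref{S6} uses this form to locate the resonances and to prove both theorems.
\item[5.] Appendices \ref{AA} and \ref{AB} contain the computations for the parameter $r$ and a one-dimensional inequality.
\end{itemize}

\section{Local forms of the problem}\label{S2}

We work throughout with $V_r$, $r\in[0,1]$, extended smoothly across $\Gamma$. Theorem \ref{T1} is the case $r=0$. Put
$$\beta=(V_r/2)^{1/2},\qquad \beta_0=\beta|_\Gamma,\qquad b_0=\cH/\beta_0 .$$
The equation becomes $\e^2\beta^{-2}\Delta u+2u(1-u^2)=0$.

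\subsection{Coordinates attached to the layers}
Let $\cC=[\theta_*,N\pi]\times\Gamma$, where $\theta_*>0$ is small. Consider a map $X:\cC\to\R^n$ such that $X(N\pi,y)=y$ and each $X(\theta,\cdot)$ is $C^2$-close to the inclusion of $\Gamma$. Let $\bn$, $H_X$, $g$ and $J$ be the outer normal, mean curvature, induced metric and Jacobian of $X(\theta,\cdot)$. Set
$$
m=\beta(X)J,\qquad A=\beta(X)^{-2}g^{-1},\qquad b=\beta(X)^{-1}\big(H_X+\bn\cdot\nabla\ln\beta(X)\big).
$$
The quantities $\bn,m,A$ are smooth functions of $r$, $y$, $X$ and the first derivatives of $X$ in $y$. The function $b$ involves the second derivatives in $y$ as well. No derivative in $\theta$ occurs.

Given a positive function $\lambda$ on $\cC$, write
$$\partial=\lambda\,\partial_\theta,\qquad d\tau=d\theta/\lambda,$$
and let $d\phi$ denote the differential of a function $\phi$ in $y$. Suppose that
\begin{equation}\label{flow}
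\partial X=\e\,\bn/\beta(X).
\end{equation}
Then the Euclidean metric pulls back to $(\e/\lambda\beta)^2d\theta^2+g$. Hence
\begin{equation}\label{metric}
d\mu:=\e^{-1}\beta^2dx=m\,d\tau\,dy,\qquad
\e^2\beta^{-2}\nabla\phi\cdot\nabla\chi=\partial\phi\,\partial\chi+\e^2A(d\phi,d\chi).
\end{equation}
The first variation of area gives $\partial m=\e bm$. The equation therefore reads
\begin{equation}\label{local}
\partial^2u+\e b\,\partial u+\e^2\cT u+2u(1-u^2)=0,\qquad
\cT\phi:=\frac\lambda m\operatorname{div}_\Gamma\Big(\frac m\lambda A\,d\phi\Big).
\end{equation}

\subsection{Amplitude and phase}
Let $0<P<1$ satisfy $P_\theta=\e G\sin\theta$, with $G$ continuous. Define
\begin{equation}\label{defs}
\begin{gathered}
a=(1-\sqrt P)^{1/2},\qquad \omega=(2\sqrt P+a^2\sin^2\theta)^{1/2},\qquad
\kappa=1+\frac{\e G\cos\theta}{4a^2\sqrt P},\qquad \lambda=\frac\omega\kappa,\\
u=a\cos\theta,\qquad v=-a\omega\sin\theta,\qquad w=1-u^2=\sqrt P+a^2\sin^2\theta .
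\end{gathered}
\end{equation}
From now on $u$ denotes this function on $\cC$.

\begin{lemma}\label{alg}
If $\kappa>0$, then $w^2-v^2=P$, $\ \partial u=v$, and $\ \partial v+2uw=\e G/(2a\kappa)$.
\end{lemma}
\begin{proof}
The first identity is immediate. Since $a_\theta=-\e G\sin\theta/(4a\sqrt P)$, we have $u_\theta=-a\kappa\sin\theta$, which is the second. Applying $\partial$ to the first gives
$$-2v(\partial v+2uw)=\e\lambda G\sin\theta=-\e Gv/(a\kappa).$$
This proves the third where $\sin\theta\neq0$, and by continuity everywhere.
\end{proof}

The Neumann condition $v=0$ at $\theta=N\pi$ is automatic. By the lemma, \eqref{flow} and \eqref{local} say that $(G,X)$ is a fixed point of the map $\Phi=(\Phi_1,\Phi_2)$ given by
\begin{equation}\label{Phi}
\Phi_1=2a\kappa\big(ab\,\omega\sin\theta-\e\cos\theta\,\cT a\big),\qquad
\Phi_2=y-\e\int_\theta^{N\pi}\frac{\bn}{\lambda\,\beta(X)}\,d\theta' .
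\end{equation}

\section{Local approximate solutions}\label{S3}

\noindent\textbf{Notation.}
Fix an integer $k\ge2n+6$ and put $K=4(k+n)$. Let $\e_0$ be small, let $\e=\e_0e^s$ with $s\in[0,1]$, and let $1\le N\le N_\delta(\e_0)$. Set
$$
L=\ln\frac1{\e_0},\qquad M=\e_0N,\qquad h=M\ln\frac1M,\qquad \theta_*=\e_0^K,\qquad q=\Lambda\sqrt h,
$$
where $\Lambda=1$ in the smooth case and $\Lambda=L$ in the analytic case. Then $\e_0L\le h$, and as $\e_0\to0$ we have $M/h\to0$, $hL\to0$ and $q\to0$.

Constants may depend on $\Omega,V,\delta,k$. All estimates and limits are uniform in $N$, $s$, $r$ and the index of the layer. We write $f=\cO(F)$ if $f$, $\partial_sf$, $\partial_rf$ and any fixed number of their $y$-derivatives are bounded by $CF$. We write $f=\co(F)$ if, in addition, $C$ may be taken to tend to zero with $\e_0$.

The layers will lie at $\theta_j=(j-\frac12)\pi$, $1\le j\le N$, so $j$ counts from the inside. We use two partitions of $[\theta_*,N\pi]$:
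$$
I_0=[\theta_*,\theta_1],\qquad I_j=[\theta_j,\theta_{j+1}]\ \ (1\le j<N),\qquad I_N=[\theta_N,N\pi],
$$
and $S_j=[(j-1)\pi,j\pi]\cap[\theta_*,\infty)$ for $1\le j\le N$.

\subsection{The first approximation}
Formally $a\approx\kappa\approx1$, $\omega\approx|\sin\theta|$ and $b\approx b_0$ in \eqref{Phi}. This suggests
$$
G_0=2b_0\sin\theta\,|\sin\theta|,\qquad X_0=y,\qquad P_0=2\e b_0\int_0^\theta|\sin|^3 .
$$
Note that $P_0(j\pi)=\frac83j\e b_0$. To a general $G$ we associate
$$P=P_0+\e\int_{\theta_*}^\theta(G-G_0)\sin\theta'\,d\theta'.$$
Errors are measured with the weights
$$
p=\e_0\int_0^\theta|\sin|^3\asymp\e_0\min(\theta^4,\theta),\qquad W=\sin^2\theta+\sqrt p,\qquad \hW=\sin^2\theta+\sqrt{p/M}.
$$
Treating $\theta\le1$ and $\theta\ge1$ separately, one finds
\begin{equation}\label{w1}
W\le\hW\le C,\qquad \sqrt p\le\sqrt M\,\hW,\qquad \sqrt{\e}\,\hW\le C\sqrt p,\qquad \e\int_0^\theta\hW|\sin|\le Cp .
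\end{equation}
Since $p\asymp j\e_0$ on $I_j$ for $j\ge1$, we also have
\begin{equation}\label{w2}
\int_{I_0}\frac{d\theta}{\sqrt W}\asymp L,\qquad \int_{I_j}\frac{d\theta}{\sqrt W}\asymp\ln\frac1{j\e_0}\quad(j\ge1).
\end{equation}
Together with $N!\ge(N/e)^N$, this gives
\begin{equation}\label{w3}
\e\int_{\theta_*}^{N\pi}\frac{d\theta}{\sqrt W}\le Ch,\qquad \int_{I_j}\frac{p\,d\theta}{\sqrt W}\le Ch\quad(0\le j\le N).
\end{equation}

\subsection{Further approximations}

\begin{proposition}\label{approx}
For small $\e_0$ there are $G$ and $X$, respectively continuous and $C^1$ in $\theta$, with $X(N\pi,y)=y$ and
\begin{gather}
P=P_0(1+\cO(q)),\quad \kappa=1+\cO(\sqrt\e),\quad (\lambda/\sqrt W)^{\pm1}=\cO(1),\quad X=y+\cO(h),\label{a1}\\
\partial X=\frac{\e}{\beta(X)}\big(\bn+\cO(\e^K)\big),\qquad G=\Phi_1(G,X)+\cO(\e^K\hW).\label{a2}
\end{gather}
\end{proposition}

\begin{proof}
The map $\Phi$ loses two derivatives in $y$. We iterate it finitely many times in a scale of Banach algebras $\cE_i=C^1([0,1]^2;E_i)$, $0\le i\le i_*+1$, of functions of $(s,r)$ and $y$.

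In the smooth case let $i_*=\lceil4K/\delta\rceil$ and $E_i=C^{l+2(i_*+1-i)}(\Gamma)$. Here $l$ is any fixed integer; the iterates will not depend on it.

In the analytic case let $i_*=\lceil L\rceil$, and let $E_i$ be the algebra of bounded holomorphic functions on the tube $|\operatorname{Im}z|<\rho_0\big(1-\frac{i}{2i_*+2}\big)$ in the complexification of $\Gamma$. (Such shrinking tubes are familiar from averaging theory \cite{Ne}.) We fix $\rho_0$ so small that the data extend holomorphically to a larger neighbourhood, on which $b_0$ stays close to positive real values.

In both cases, $y$-derivatives of order at most two map $\cE_i$ to $\cE_{i+1}$ with norm at most $C\Lambda^2$. In the analytic case this is Cauchy's estimate. Composition with a fixed smooth, respectively holomorphic, function is bounded and Lipschitz on bounded convex sets of functions with values in a compact part of its domain.

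For pairs that are continuous in $\theta$, let
$$
\|(G,X)\|_i=\sup_\theta\Big(\hW^{-1}\|G\|_{\cE_i}+\Lambda h^{-1/2}\|X\|_{\cE_i}\Big).
$$
Let $\mathcal B_i$ be the ball of a small fixed radius about $(G_0,y)$. By \eqref{w1}, on $\mathcal B_i$ the function $P/p$ is bounded in $\cE_i$ and close to $2e^sb_0$. The quotient $\omega^2/W$ is a convex combination of $2\sqrt{P/p}$ and $a^2$. So all square roots in \eqref{defs} are well defined, and in $\cE_i$
$$
\|a-1\|\le C\sqrt p,\qquad\|\kappa-1\|\le C\e\hW/\sqrt p\le C\sqrt\e,\qquad\|\ln(\lambda/\sqrt W)\|\le C .
$$
The $y$-derivatives of $X-y$ of order at most two have norm at most $Cq$ in $\cE_{i+1}$. Since
$$\cT a=m^{-1}\operatorname{div}_\Gamma(mA\,da)-A(d\ln\lambda,da),$$
it follows that $\|\cT a\|_{\cE_{i+1}}\le C\Lambda^2\sqrt p$.

Take two points of $\mathcal B_i$ at distance $\gamma$, and denote the corresponding differences by $[\,\cdot\,]$. Using \eqref{w1} and $\omega^2=\sin^2\theta+(2-\sin^2\theta)\sqrt P$, we get in $\cE_i$
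\begin{equation}\label{lip}
\begin{gathered}
\|[P]\|\le C\gamma p,\qquad \|[a]\|+\|[\omega\sin\theta]\|\le C\gamma\sqrt p,\\
\|[\kappa]\|\le C\gamma\sqrt\e,\qquad \|[\ln\lambda]\|\le C\gamma .
\end{gathered}
\end{equation}
In $\cE_{i+1}$ we get
$$
\|[b]\|+\|[\bn]\|+\|[\beta(X)]\|\le C\gamma q,\qquad \|[\cT a]\|\le C\gamma\Lambda^2\sqrt p .
$$
Now $\|\omega\sin\theta\|\le CW$, $\sqrt p\le q\hW$ and $\e\Lambda^2\le1$. Hence $\|[\Phi_1]\|\le C\gamma q\hW$. By \eqref{w3}, $\|[\Phi_2]\|\le C\gamma h$. Thus $\Phi$ is $Cq$-Lipschitz from $(\mathcal B_i,\|\cdot\|_i)$ to $\|\cdot\|_{i+1}$.

By \eqref{w3} again, $\|\Phi_2-y\|_{\cE_{i+1}}\le Ch$ on $\mathcal B_i$. At $(G_0,y)$ we have $b=b_0$, and therefore $\|\Phi_1-G_0\|_{\cE_1}\le C\sqrt p$. So $\|\Phi(G_0,y)-(G_0,y)\|_1\le Cq$. By induction, the iterates $z_i=\Phi^i(G_0,y)$ satisfy
$$
\|z_i-z_{i-1}\|_i\le(Cq)^i,\qquad \|z_i-z_0\|_i\le2Cq\qquad(1\le i\le i_*+1).
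$$
For small $\e_0$ we have $Cq\le\e_0^{\delta/4}$ in the smooth case and $Cq\le e^{-K}$ in the analytic case. In both, $(Cq)^{i_*}\le\e_0^K$.

Take $(G,X)=z_{i_*}$. The norm of $\cE_{i_*+1}$ controls the required derivatives on $\Gamma$ with no factor $\Lambda$. This gives \eqref{a1} and the second part of \eqref{a2}. For the first part, $X_\theta$ equals $\e\bn/(\lambda\beta)$ evaluated at $z_{i_*-1}$. By the Lipschitz bounds above, evaluating at $z_{i_*}$ instead causes a relative error $\cO(\e^K)$.
\end{proof}

\subsection{Estimates for the approximate solution}
From \eqref{a1}, \eqref{a2} and Lemma \ref{alg} we obtain
\begin{gather}
m=\beta_0+\cO(h),\qquad A=\beta_0^{-2}g_\Gamma^{-1}+\cO(h),\qquad b=b_0+\cO(h),\label{c1}\\
\partial m=\e bm+\cO(\e^K),\qquad \partial b=\cO(\e),\label{c2}\\
\partial v+2uw+\e bv=-\e^2\cT u+\cO(\e^K\hW)=\cO(\e^2W).\label{c3}
\end{gather}
From \eqref{defs} and \eqref{w1} we obtain
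\begin{equation}\label{c4}
v=-\sin\theta|\sin\theta|+\cO(\sqrt p),\qquad w=\sin^2\theta+\cO(\sqrt p),\qquad \lambda|\sin\theta|=\sin^2\theta+\cO(\sqrt p).
\end{equation}

Fix $y$ and measure $\tau$ from $\theta_j$. On $S_j$ the function $(-1)^ju$ is increasing, is bounded by $1$ in absolute value, and satisfies $(\partial u)^2=(1-u^2)^2-P$ with $P\le CM$. The $\tau$-coordinates of the ends of $S_j$ tend to $\pm\infty$. Consequently
\begin{equation}\label{tanh}
u=(-1)^j\tanh\tau+o(1)\quad\text{uniformly on }S_j .
\end{equation}

Each leaf $X(\theta,\Gamma)$ is a graph $t=T(\theta,y)$ with $\|T(\theta,\cdot)\|_{C^1}\le Ch$. By \eqref{a2}, and because $d\ln\lambda$ is bounded,
\begin{equation}\label{T}
-T_\theta(\theta,y)=\frac{\e\,(1+O(h))}{\beta_0(y)\lambda(\theta,y)}>0,\qquad T(N\pi,y)=0 .
\end{equation}
Hence $X$ is a $C^1$ diffeomorphism of $\cC$ onto a neighbourhood of $\Gamma$ in $\bar\Omega$, with which we identify $\cC$. The formulas \eqref{metric} hold up to relative errors $O(\e^K)$, the second in the sense of quadratic forms.

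\section{The gluing procedure}\label{S4}

On $H^1(\cC)$ consider the form and the norm
\begin{align*}
Q(\phi,\chi)&=\int_\cC\big(\partial\phi\,\partial\chi+\e^2A(d\phi,d\chi)+(6u^2-2)\phi\chi\big)\,m\,d\tau\,dy,\\
\|\phi\|^2&=\int_\cC\big(W\phi_\theta^2+\e_0^2|d\phi|^2+\phi^2\big)\frac{d\theta\,dy}{\sqrt W}.
\end{align*}
The norm does not depend on $(s,r)$. We abbreviate $Q(\phi)=Q(\phi,\phi)$. We call $(s,r,N)$ \emph{non-resonant} if
\begin{equation}\label{NR}
\|\phi\|\le\e_0^{-k}\sup_{\|\chi\|\le1}Q(\phi,\chi)\qquad\text{for all }\phi\in H^1(\cC).
\end{equation}

For $l=1,2$ let $\eta_l(\theta)$ equal $0$ for $\theta\le l\theta_*$, equal $1$ for $\theta\ge(l+1)\theta_*$, and be linear in between. Extend $\eta_l$ by zero to $\Omega$. Since $\lambda=(1+o(1))\sin\theta$ on $I_0$, we have $\e|\nabla\eta_l|\le C$. The global approximation is
$$U=1+\eta_1(u-1).$$

\begin{proposition}\label{glue}
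If $\e_0$ is small and $(s,r,N)$ is non-resonant, then \eqref{AC} with coefficient $V_r$ has a nondegenerate solution $u_{\e,N}$ with $\|u_{\e,N}-U\|_{L^\infty}\le\e^{K/2}$. It satisfies {\rm(i)} and {\rm(ii)}.
\end{proposition}

\begin{proof}
For $D\subset\Omega$ put $\|\phi\|_D^2=\int_D(\e^2|\nabla\phi|^2+\phi^2)\,d\mu$. For $D=\cC$ this norm is equivalent to $\|\cdot\|$. For a linear functional $F$, let $\|F\|'$ be the norm dual to $\|\cdot\|_\Omega$, and let $|F|_\infty$ be the norm dual to $\int_\Omega(|\chi|+\e|\nabla\chi|)\,d\mu$. Let $\Omega'=\Omega\setminus\{\theta\ge3\theta_*\}$.

\medskip\noindent\textbf{Step 1: the error.}
Let
$$\mathbf S(U)\chi=\int_\Omega\big(\e^2\beta^{-2}\nabla U\cdot\nabla\chi-2U(1-U^2)\chi\big)\,d\mu ,$$
and split $\chi=\eta_2\chi+(1-\eta_2)\chi$. On the support of the first part $U=u$. There we use \eqref{metric}, integrate by parts, and apply \eqref{c2}, \eqref{c3} and $v(N\pi,\cdot)=0$. The second part is supported in $\overline{\Omega'}$, where $|U-1|+\e|\nabla U|\le C\theta_*^2$. This gives $|\mathbf S(U)|_\infty\le C\e^K$.

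\medskip\noindent\textbf{Step 2: the linear estimate.}
Let
$$\cQ(\phi,\chi)=\int_\Omega\big(\e^2\beta^{-2}\nabla\phi\cdot\nabla\chi+(6U^2-2)\phi\chi\big)\,d\mu,\qquad F=\cQ(\phi,\cdot).$$
Put $\vartheta=\big((\pi/6\theta)^{1/4}-1\big)_+$, extended continuously by a constant to $\Omega\setminus\cC$. On its support $6U^2-2\ge2$ and $\e\beta^{-1}|\nabla\vartheta|\le\frac13(\vartheta+1)$. The identity
$$F(\vartheta^2\phi)=\cQ(\vartheta\phi,\vartheta\phi)-\int_\Omega\e^2\beta^{-2}|\nabla\vartheta|^2\phi^2\,d\mu$$
therefore yields $\|\vartheta\phi\|_\Omega\le C\theta_*^{-1/4}\|F\|'+C\|\phi\|_\Omega$. Since $\vartheta\asymp\theta_*^{-1/4}$ on $\Omega'$,
\begin{equation}\label{core}
\|\phi\|_{\Omega'}\le C\|F\|'+C\e^{K/4}\|\phi\|_\Omega .
\end{equation}
Splitting $\chi\in H^1(\cC)$ as in Step 1, we find
$$
|Q(\phi,\chi)|\le C\big(\|F\|'+\e^K\|\phi\|_\Omega+\|\phi\|_{\Omega'}\big)\|\chi\| .
$$
As $K/4>k$, \eqref{NR} and \eqref{core} give
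\begin{equation}\label{inv}
\|\phi\|_\Omega\le C\e^{-k}\|F\|'.
\end{equation}
Being symmetric, $\cQ$ is thus invertible. Moser's local estimate for the Neumann problem, on balls of radius $\e$, now gives
$$
\|\phi\|_{L^\infty}\le C\big(\e^{-n/2}\|\phi\|_{L^2(dx)}+|F|_\infty\big)\le C\e^{-k-n/2}|F|_\infty .
$$

\medskip\noindent\textbf{Step 3: the solution.}
The equation $\mathbf S(U+\phi)=0$ reads
$$\cQ(\phi,\chi)=-\mathbf S(U)\chi-\int_\Omega(6U\phi^2+2\phi^3)\chi\,d\mu .$$
Since $K/2>k+n/2$, the contraction principle solves it in the ball $\|\phi\|_{L^\infty}\le\e^{K/2}$. The bounded weak solution $u_{\e,N}=U+\phi$ is smooth. Its second variation differs from $\cQ$ by $O(\e^{K/2})$, so it is nondegenerate by \eqref{inv}.

\medskip\noindent\textbf{Step 4: the layers.}
Outside the zones $|\theta-\theta_j|\le\pi/4$ we have $|U|\ge1/2$. Where $|\theta-\theta_j|\le\pi/3$ we have $(-1)^{j+1}\partial_tU\ge c/\e$. Elliptic estimates give $|\nabla^2u_{\e,N}|\le C\e^{-2}$. Comparing difference quotients of step $\e^2$, we see that $(-1)^{j+1}\partial_tu_{\e,N}\ge c/(2\e)$ in the $j$th zone. The zero set therefore consists of $N$ smooth graphs, and
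$$f_{N+1-j}=T(\theta_j,\cdot)+O(\e^{K/2})=O(h).$$

For $j\ge1$ put $\gamma_j=2\sqrt{P_0(j\pi)}$. On $I_j$ we have $\kappa/a=1+O(\sqrt{j\e})$. Moreover $2\sqrt P/a^2$ is comparable to $\gamma_j$ there, and equals $\gamma_j\big(1+o(1)+O(|\theta-j\pi|)\big)$. Hence, for $j<N$,
$$
\int_{I_j}d\tau=\int_{-\pi/2}^{\pi/2}\frac{dx}{\sqrt{\sin^2x+\gamma_j}}+o(1)=\ln\frac{16}{\gamma_j}+o(1)=\frac12\ln\frac{24}{j\e b_0}+o(1).
$$
For $j=N$ the integral is half of this. Inserting these values in \eqref{T} and using $hL\to0$, we obtain \eqref{gaps}. Property (ii) follows from \eqref{tanh} and \eqref{T}, because $\min_i(f_i-f_{i-1})/\e\to\infty$.
\end{proof}

\section{Deriving the reduced form}\label{S5}

We now show that, up to a coercive part, $Q$ is the linearized Toda form
\begin{gather*}
Q_0(\alpha)=\frac43\int_\Gamma\Big(\e^2\beta_0^{-1}|d\alpha|^2-2\e\cH\,\bJ(\alpha)\Big),\qquad \alpha\in H^1(\Gamma;\R^N),\\
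\bJ(\alpha)=\sum_{j=1}^{N-1}j(\alpha_{j+1}-\alpha_j)^2+2N\alpha_N^2 .
\end{gather*}
By the Cauchy--Schwarz inequality, $\alpha_j^2\le\bJ(\alpha)\sum_{i=j}^N1/i$. Summing over $j$ gives the first of the bounds
\begin{equation}\label{hardy}
N^{-1}|\alpha|^2\le\bJ(\alpha)\le4N|\alpha|^2 ,
\end{equation}
and the second is clear.

\subsection{Two identities}
For fixed $y$ let
$$
B_j(\phi,\chi)=\int_{I_j}\big(\partial\phi\,\partial\chi+(6u^2-2)\phi\chi\big)m\,d\tau+\big[\e bm\phi\chi\big]_{\partial I_j},
$$
where the endpoints $\theta_*$ and $N\pi$ are omitted from the bracket. The brackets cancel in $\sum_jB_j$. Let $|\chi|_j^2=\int_{I_j}(|\partial\chi|^2+\chi^2)\,d\tau$. This norm controls the values of $\chi$ at the endpoints of $I_j$, and $|v|_j+|w|_j\le C$.

\begin{lemma}\label{vw}
For $j<N$ we have $|B_j(v,\chi)|\le C\e^2|\chi|_j$. For $j\ge1$ we have $|B_j(w,\chi)|\le C\sqrt{j\e h}\,|\chi|_j$. The same bounds hold for the derivatives in $s$ and $r$, with $\chi$ fixed. Moreover
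$$
B_j(w,w)=-\tfrac{32}3j\e\cH\,(1+\co(1))\quad(1\le j<N),\qquad B_N(w,w)=-\tfrac{16}3N\e\cH\,(1+\co(1)).
$$
\end{lemma}

\begin{proof}
Insert $\partial v=-2uw-\e bv+\cO(\e^2W)$ in $B_j(v,\chi)$ and integrate the first two terms by parts. Since $\partial(-2uw)=(6u^2-2)v$, the coefficient of $\chi$ in the resulting integral is
$$
2uw\,\partial m+\partial(\e bmv)=\e bm(2uw+\partial v)+\cO(\e^2W)=\cO(\e^2W),
$$
by \eqref{c2} and \eqref{c3}. At the points $\theta_i$ we have $u=0$, so the boundary terms cancel the bracket in $B_j$. Thus
$$
B_j(v,\chi)=\int_{I_j}\big(\cO(\e^2W)\chi+\cO(\e^2W)\partial\chi\big)\,d\tau ,
$$
with an extra term $\cO(\theta_*^2)\chi(\theta_*)$ when $j=0$. This proves the first bound.

Next, $\partial w=-2uv$ vanishes at each $\theta_i$ and at $N\pi$. By \eqref{c2}, \eqref{c3} and $w^2-v^2=P$,
$$
-m^{-1}\partial(m\,\partial w)+(6u^2-2)w=2v^2-2w^2+\cO(\e^2W)=-2P+\cO(\e^2W).
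$$
Hence
\begin{equation}\label{Bw}
B_j(w,\chi)=-\int_{I_j}\big(2P+\cO(\e^2W)\big)\chi\,m\,d\tau+\big[\e bm\chi\big]_{\partial I_j}.
\end{equation}
The second bound follows from $P=\cO(p)$, $p\asymp j\e$ and \eqref{w3}.

Finally take $\chi=w$. By \eqref{c4}, $w/\lambda=|\sin\theta|+\cO(p^{1/4})$. So the integral in \eqref{Bw} equals $2\beta_0\int_{I_j}P_0|\sin\theta|\,d\theta+\co(j\e)$. Let $j<N$. Then $P_0-P_0(j\pi)$ is odd about $j\pi$, so $\int_{I_j}P_0|\sin\theta|\,d\theta=2P_0(j\pi)$. The bracket is $\e\int_{I_j}\partial(bm)\,d\tau=\cO(\e^2L)$. For $j=N$ we have $\int_{I_N}P_0|\sin\theta|\,d\theta=P_0(N\pi)-\e b_0/2$, and the bracket is $-\e\cH+\cO(\e h)$. Both formulas follow.
\end{proof}

\subsection{The decomposition}
Given $\alpha$, let $E\alpha$ be the function on $\cC$ that equals $\alpha_jv(\theta_j)$ at each $\theta_j$ and has the form $\xi_jv+\zeta_jw$ on each $I_j$. The coefficients are independent of $\theta$, and $\zeta_0=\xi_N=0$. We have $w(\theta_j)=1$ and $v(\theta_j)=(-1)^jc_j$, where $c_j=\sqrt{1-P(\theta_j)}$. Therefore $\xi_0=\alpha_1$, $\zeta_N=(-1)^Nc_N\alpha_N$, and
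$$
\xi_j=\frac{c_j\alpha_j+c_{j+1}\alpha_{j+1}}{c_j+c_{j+1}},\qquad
\zeta_j=(-1)^j\frac{c_jc_{j+1}}{c_j+c_{j+1}}(\alpha_j-\alpha_{j+1})\qquad(1\le j<N).
$$
Write $E\alpha=\sum_j\alpha_je_j$. The function $e_j$ is supported in $I_{j-1}\cup I_j$. By \eqref{c4},
\begin{equation}\label{ej}
e_j=\bar e_j+\cO(\sqrt p),\qquad \bar e_j:=(-1)^j\sin^2\theta\,\mathbf 1_{S_j}.
\end{equation}
By \eqref{w3}, a term $\cO(\sqrt p)$ has norm $O(\sqrt h)$ in $L^2(I_{j-1}\cup I_j,d\tau)$.

Let $\mathcal Y$ be the space of $\psi\in H^1(\cC)$ with $\int_{S_j}\psi\sin\theta\,d\theta=0$ for all $j$ and almost all $y$. On $\mathcal X=H^1(\Gamma;\R^N)\times\mathcal Y$ we use the Hilbert norm
$$
\|(\alpha,\psi)\|_*^2=\|\alpha\|_*^2+\|\psi\|^2,\qquad \|\alpha\|_*^2=\int_\Gamma\big(\e_0^2|d\alpha|^2+\e_0\bJ(\alpha)\big).
$$
Neither $\mathcal X$ nor its norm depends on $(s,r)$. By \eqref{hardy},
\begin{equation}\label{small}
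\e_0^2\|\alpha\|_{L^2}^2\le M\|\alpha\|_*^2 .
\end{equation}
The matrix $-\int_{S_j}e_i\sin\theta\,d\theta$ is tridiagonal, with entries $\frac43\delta_{ij}+\co(1)$. So $(\alpha,\psi)\mapsto E\alpha+\psi$ is an isomorphism of $\mathcal X$ onto $H^1(\cC)$. By \eqref{small},
\begin{equation}\label{equiv}
\|E\alpha+\psi\|\le C\e^{-1}\|(\alpha,\psi)\|_* .
\end{equation}

\begin{proposition}\label{red}
On $\mathcal X$ we have $Q(E\alpha+\psi)=Q_0(\alpha)+Q(\psi)+R(\alpha,\psi)$, where
$$
|R|+|\partial_sR|\le o(1)\|(\alpha,\psi)\|_*^2,\qquad c\|\psi\|^2\le Q(\psi)\le C\|\psi\|^2,\qquad|\partial_sQ(\psi)|\le C\|\psi\|^2 .
$$
\end{proposition}

\begin{proof}
The lower bound for $Q(\psi)$ follows from Lemma \ref{coer} and \eqref{c1}. The upper bounds for $Q(\psi)$ and $\partial_sQ(\psi)$ follow from \eqref{a1} and \eqref{c1}.

The normal part of $Q(E\alpha+\psi)$ is the integral over $\Gamma$ of
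$$
\sum_j\Big(B_j(\psi,\psi)+\zeta_j^2B_j(w,w)+2\zeta_jB_j(w,\psi)+\xi_jB_j(v,\xi_jv+2\zeta_jw+2\psi)\Big).
$$
We apply Lemma \ref{vw}. The second terms add up to $-\frac83\e\cH\,\bJ(\alpha)$, with an error $o(\e)\bJ(\alpha)$. After integration, the third terms are bounded by $C\sqrt h\,\|\alpha\|_*\|\psi\|$. By \eqref{small}, the last terms are bounded by
\begin{equation}\label{vterms}
C\e^2\|\alpha\|_{L^2}\big(\|\alpha\|_{L^2}+\|\psi\|\big)\le CM\|(\alpha,\psi)\|_*^2 .
\end{equation}

The tangential part is $\e^2\int_\cC mA(d\phi,d\phi)\,d\tau\,dy$, where
$$d\phi=\sum_je_j\,d\alpha_j+\sum_j\alpha_j\,de_j+d\psi .$$
The term quadratic in $d\psi$ belongs to $Q(\psi)$. In all other terms we make three replacements:
\begin{itemize}
\item $e_j$ by $\bar e_j$, and so $de_j$ by $0$;
\item $mA$ by $\beta_0^{-1}g_\Gamma^{-1}$;
\item one factor $\bar e_j\,d\tau$ by $-\mathbf 1_{S_j}\sin\theta\,d\theta$.
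\end{itemize}
The supports of the $e_j$ overlap at most twice. By \eqref{ej}, \eqref{c1}, \eqref{c4} and \eqref{small}, the total error is thus $O(\sqrt h)\|(\alpha,\psi)\|_*^2$. After the replacements the mixed terms vanish, because $\psi\in\mathcal Y$. What remains is
$$\e^2\sum_j\int_{S_j}|\sin\theta|^3\,d\theta\int_\Gamma\beta_0^{-1}|d\alpha_j|^2,$$
and $\int_{S_j}|\sin\theta|^3\,d\theta=\frac43+O(\theta_*^4)$.

Every error above has coefficients controlled in the sense of $\cO$ or $\co$. The same bounds therefore hold for $\partial_sR$.
\end{proof}

\section{Resonance and the proofs of the theorems}\label{S6}

\noindent\textbf{Step 1: a monotone family.}
For a small constant $c_*>0$ and a large constant $C_*$, define on $\mathcal X$
$$
\widehat Q(\alpha,\psi)=Q\big(e^{-\frac34s-c_*hr}E\alpha+e^{C_*(s-hr)}\psi\big).
$$
In $e^{-3s/2}Q_0$ the positive term is proportional to $e^{s/2}$, and the negative term to $e^{-s/2}$. Both therefore have positive $s$-derivative. For large $C_*$ we also have $2C_*Q(\psi)+\partial_sQ(\psi)\ge\|\psi\|^2$. Proposition \ref{red} thus gives
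\begin{equation}\label{mono}
c\|\cdot\|_*^2\le\partial_s\widehat Q\le C\|\cdot\|_*^2 .
\end{equation}
For the $r$-derivative we use Lemma \ref{rder} and its notation. If $N\ge N_0$ and $c_*$ is small, then $Z(\alpha)+2c_*Q_0(\alpha)\ge c\|\alpha\|_*^2$. If $C_*$ is large, then $2C_*hQ(\psi)-\partial_rQ(\psi)\ge h\|\psi\|^2$. Hence
\begin{equation}\label{monor}
|\partial_r\widehat Q|\le Ch\|\cdot\|_*^2\ \text{ for all }N,\qquad \partial_r\widehat Q\le-ch\|\cdot\|_*^2\ \text{ for }N\ge N_0 .
\end{equation}

Let
$$\sigma_l(s,r,N)=\inf_{\dim F=l}\ \sup_{z\in F,\ \|z\|_*=1}\widehat Q(z).$$
By \eqref{mono} and \eqref{monor}, the difference quotients of $\sigma_l$ in $s$ lie in $[c,C]$. Those in $r$ lie in $[-Ch,Ch]$, and in $[-Ch,-ch]$ if $N\ge N_0$.

Suppose each $\alpha_j$ is orthogonal to the eigenfunctions of $-\Delta_\Gamma$ with eigenvalues below a large multiple of $N/\e_0$. Then $\widehat Q(\alpha,\psi)\ge c\|(\alpha,\psi)\|_*^2$, by \eqref{hardy} and Proposition \ref{red}. This condition has codimension
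$$l_*\le CN(N/\e_0)^{(n-1)/2}\le C\e_0^{-n}.$$
So the spectrum of $\widehat Q$ below $c$ is contained in $\{\sigma_1,\dots,\sigma_{l_*}\}$. In view of \eqref{equiv}, we conclude:
\begin{equation}\label{res}
\text{if \eqref{NR} fails, then }|\sigma_l(s,r,N)|\le C\e_0^{k-2}\text{ for some }l\le C\e_0^{-n}.
\end{equation}

\medskip\noindent\textbf{Step 2: the Morse index.}
We show that the solutions of Proposition \ref{glue} satisfy (iii). The eigenvalue problem for $\bJ$ is
$$
-(j-1)\alpha_{j-1}+(2j-1)\alpha_j-j\alpha_{j+1}=\mu\alpha_j\quad(1\le j\le N),\qquad\alpha_{N+1}=-\alpha_N .
$$
This is the Laguerre recurrence, so $\alpha_j=\alpha_1L_{j-1}(\mu)$. The eigenvalues are thus the zeros $\mu_l$ of $L_N+L_{N-1}$. By \eqref{hardy}, $\mu_l/\e\ge c/M\to\infty$.

Let $\mathcal N(x)$ count the eigenvalues below $x$ of $\int_\Gamma\beta_0^{-1}|df|^2$ relative to $\int_\Gamma\cH f^2$. By Weyl's law,
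$$
\mathcal N(x)\sim\frac{|B^{n-1}|}{(2\pi)^{n-1}}\int_\Gamma(x\beta_0\cH)^{\frac{n-1}2}\qquad(x\to\infty).
$$
Products of these eigenfunctions with eigenvectors of $\bJ$ diagonalize $Q_0$. Fix $\gamma\in(0,1)$ and put $D_\pm=\sum_l\mathcal N\big(2(1\pm\gamma)\mu_l/\e\big)$. Then $Q_0\le-c_\gamma\|\alpha\|_*^2$ on a space $F_-$ of dimension $D_-$, and $Q_0\ge c_\gamma\|\alpha\|_*^2$ on a space $F_+$ of codimension $D_+$.

The part of the second variation of $u_{\e,N}$ coming from $\cC$ equals $Q(\phi)+O(\e^{K/2})\|\phi\|^2$. By \eqref{equiv}, this error is $o(1)\|(\alpha,\psi)\|_*^2$ when $\phi|_\cC=E\alpha+\psi$. The part coming from $\Omega\setminus\cC$ is nonnegative. By Proposition \ref{red}, the second variation is therefore nonnegative whenever $\alpha\in F_+$. It is negative on $\eta_2E\alpha$ for $0\ne\alpha\in F_-$, since $\|(1-\eta_2)E\alpha\|\le C\theta_*^2\e^{-1}\|\alpha\|_*$.

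So the index lies between $D_-$ and $D_+$ for small $\e_0$. As $\gamma$ is arbitrary and $2\beta_0=\sqrt{2V}$ on $\Gamma$, (iii) follows.

\medskip\noindent\textbf{Step 3: proof of Theorem \ref{T1}.}
Let $r=0$. For fixed $l$ and $N$, the values of $s$ allowed by \eqref{res} form an interval of length at most $C\e_0^{k-2}$. There are at most $C\e_0^{-n-1}$ pairs $(l,N)$. So, outside a finite union of intervals of total length at most $C\e_0^{k-n-3}$, the triple $(s,0,N)$ is non-resonant for all $N\le N_\delta(\e_0)$. Note that $N_\delta(\e)\le N_\delta(\e_0)$. For these $s$, Proposition \ref{glue} and Step 2 give all the required solutions.

Take $\e_0=e^{-i}$ with $i\in\mathbb N$. For each $k$ choose $i(k)>i(k-1)$ so large that, for $i\ge i(k)$, the preceding arguments apply, the excluded length is at most $\e_0^{k/3}$, and the terms $o(1)$ in (i)--(iii) are at most $1/k$. Use the exponent $k$ for $i(k)\le i<i(k+1)$, and let $\mathcal R$ be the set of all excluded values of $\e$. Then $|\mathcal R\cap(0,\e)|=O(\e^l)$ for every $l$. \qed

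\medskip\noindent\textbf{Step 4: proof of Theorem \ref{T2}.}
Fix $k=2n+6$. Let $C_0N\le N'\le N_\delta(\e_0)$, where $C_0\ge N_0$, and let $h,h'$ correspond to $N,N'$. With $x=N'/N$ we have $h'/h\ge x/(1+\ln x)$, which is large when $C_0$ is.

Fix $l$ and $l'$. Suppose that $|\sigma_l(\cdot,\cdot,N)|$ and $|\sigma_{l'}(\cdot,\cdot,N')|$ are both at most $C\e_0^{k-2}$ at two points $(s_1,r_1)$ and $(s_2,r_2)$. By Step 1,
$$
|s_1-s_2|\le C\e_0^{k-2}+Ch|r_1-r_2|,\qquad h'|r_1-r_2|\le C\e_0^{k-2}+C|s_1-s_2| .
$$
For $C_0$ large these imply $|r_1-r_2|\le C\e_0^{k-2}/h'\le C\e_0^{k-3}$.

There are at most $C\e_0^{-2n-2}$ choices of $(N,N',l,l')$. Consider the set of $r$ for which some $s$ is resonant for two numbers $N$ and $N'\ge C_0N$. By \eqref{res}, it has outer measure at most $C\e_0^{k-2n-5}=C\e_0$. This is summable over $\e_0=e^{-i}$. By the Borel--Cantelli lemma, almost every $r$ lies in only finitely many of these sets.

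For such an $r$ and any small $\e$, let $N_*$ be the least resonant $N$, or $N_*=1$ if there is none. Every $N\le N_\delta(\e)$ outside $[N_*,C_0N_*)$ is then non-resonant, and Proposition \ref{glue} and Step 2 apply. \qed

\appendix
\section{The computations for the parameter $r$}\label{AA}

\begin{lemma}\label{rder}
We have $|\partial_rQ(\psi)|\le Ch\|\psi\|^2$ and
$$
\partial_r\big[Q(E\alpha+\psi)\big]=-hZ(\alpha)+\partial_rQ(\psi)+o(h)\|(\alpha,\psi)\|_*^2,
$$
where $|Z(\alpha)|\le C\e\int_\Gamma\bJ(\alpha)$. There is a constant $N_0$ such that $Z(\alpha)\ge c\e\int_\Gamma\bJ(\alpha)$ for $N\ge N_0$.
\end{lemma}

\begin{proof}
In this proof, pointwise $O$-bounds include any fixed number of $y$-derivatives.

By \eqref{a1} and \eqref{c1}, the $r$-derivatives of $X$, $\bn$, $\beta(X)$ and $b$ are $O(h)$. Also $\partial_r\cT a=O(\sqrt p)$. Let $\gamma=\sup_\theta\hW^{-1}\|\partial_rG\|_{C^l(\Gamma)}$. Differentiate the equation for $G$ in \eqref{a2} and use the infinitesimal form of \eqref{lip}. This gives $\gamma\le C\sqrt M\gamma+Ch$, so $\gamma\le Ch$. Consequently
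\begin{equation}\label{r1}
\partial_rP=O(hp),\qquad\partial_r\kappa=O(h\sqrt\e),\qquad\partial_r\ln\lambda=O(h).
\end{equation}
Integrating the equation for $X$ in \eqref{a2} and using \eqref{w3}, we now get $\partial_rX=O(h^2)$. Since $\partial_r\ln\beta=-t^2/2$ and $\bn\cdot\nabla t=-1+O(h)$,
\begin{equation}\label{r2}
\partial_rm=O(h^2),\qquad\partial_rA=O(h^2),\qquad\partial_rb=t(X)/\beta_0+O(h^2).
\end{equation}
Returning to the equation for $G$, we find $\partial_rG=2\sin\theta|\sin\theta|\,t(X)/\beta_0+o(h)\hW$. By \eqref{w1},
$$
\partial_rP=\frac{2\e}{\beta_0}\int_{\theta_*}^\theta t(X)\,|\sin\theta'|^3\,d\theta'+o(hp).
$$
The interval $[N\pi/2,N\pi]$ contains at least $N/2$ of the $I_j$. So \eqref{w2} and \eqref{T} give $t(X)\ge ch$ for $\theta\le N\pi/2$, while $t(X)\ge0$ everywhere. Hence
\begin{equation}\label{r3}
chp\le\partial_rP\le Chp\qquad\text{for }\theta\ge\pi/2 .
\end{equation}

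By \eqref{r1} and \eqref{r2}, the $r$-derivatives of the error terms in \eqref{c4} and \eqref{ej}, and of those for $m$ and $A$ in \eqref{c1}, gain a factor $h$. We now differentiate each term in the proof of Proposition \ref{red}.
\begin{itemize}
\item The tangential errors contribute $O(h^{3/2})\|(\alpha,\psi)\|_*^2$.
\item So do the terms $\zeta_jB_j(w,\psi)$, by \eqref{Bw}, and the derivatives of the coefficients $c_j$ in $\zeta_j^2B_j(w,w)$.
\item The terms containing $v$ still obey \eqref{vterms}, and $M=o(h)$.
\end{itemize}
This proves the expansion, with $Z(\alpha)=-h^{-1}\sum_j\int_\Gamma\zeta_j^2\,\partial_r[B_j(w,w)]$. By \eqref{Bw},
$$
\partial_r[B_j(w,w)]=-2\beta_0\int_{I_j}\partial_rP\,|\sin\theta|\,d\theta+o(hj\e)+\partial_r\big[\e bm\big]_{\partial I_j}.
$$
By \eqref{r3}, the first term lies between $-Chj\e$ and $-chj\e$. The last term is $O(\e^2L)$ for $j<N$ and $O(\e h)$ for $j=N$. Relative to $hj\e$ it is thus $O(\e L/h+1/N)$. This is always bounded, and it is $O(1/N_0)$ when $N\ge N_0$ and $\e_0$ is small. Since $\sum_jj\zeta_j^2\asymp\bJ(\alpha)$, the bounds for $Z$ follow. The bound for $\partial_rQ(\psi)$ is immediate from \eqref{r1} and \eqref{r2}.
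\end{proof}

\section{A linear problem}\label{AB}

\begin{lemma}\label{coer}
There is $c>0$ such that the following holds for small $\e_0$ and all $j$ and $y$. If $\psi\in H^1(S_j)$ and $\int_{S_j}\psi\sin\theta\,d\theta=0$, then
$$
\int_{S_j}\big(|\partial\psi|^2+(6u^2-2)\psi^2\big)d\tau\ge c\int_{S_j}\big(|\partial\psi|^2+\psi^2\big)d\tau .
$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\e_0\to0$ along which the integral on the right equals $1$ and the left side has nonpositive upper limit. In the variable $\tau$, measured from $\theta_j$, the intervals exhaust $\R$. Along a subsequence, $\psi$ converges weakly and locally uniformly to some $\psi_\infty\in H^1(\R)$.

We have $6u^2-2=4-6w$, and $w-\operatorname{sech}^2\tau\to0$ uniformly by \eqref{tanh}. Hence $\int w\psi^2\,d\tau\to\int\psi_\infty^2\operatorname{sech}^2\tau\,d\tau$. It follows that $\psi_\infty\ne0$ and
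$$\int_\R\big(\psi_\infty'^2+(4-6\operatorname{sech}^2\tau)\psi_\infty^2\big)\,d\tau\le0 .$$
The positive function $\operatorname{sech}^2\tau$ lies in the kernel of this form, so it is the ground state. Thus $\psi_\infty$ is a nonzero multiple of it.

On the other hand, $\lambda|\sin\theta|\to\operatorname{sech}^2\tau$ pointwise, by \eqref{c4}. The convergence holds in $L^2(d\tau)$, because $\int_{S_j}\lambda\sin^2\theta\,d\theta\to\frac43=\int_\R\operatorname{sech}^4\tau\,d\tau$. The constraint then gives $\int_\R\psi_\infty\operatorname{sech}^2\tau\,d\tau=0$, a contradiction.
\end{proof}

\end{document}
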